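\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Nonamenable actions and their products]{Krieger types and ergodicity of products of nonamenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonamenable locally compact second countable group has free, weakly mixing, nonamenable actions of type $II_\infty$ and of each type $III_\lambda$. This solves a problem of Arano, Isono and Marrakchi, as stated by Danilenko, whose remaining case was that of groups with property (T). We also construct, for every finitely generated linear group that is not virtually solvable and every countable acylindrically hyperbolic group, free nonamenable actions of each of these types with any prescribed ergodic index. In particular, $SL_3(\Z)$ has an infinite measure-preserving action all of whose cartesian powers are ergodic.
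\end{abstract}

\maketitle

\section{Introduction}

A nonamenable group has two familiar kinds of ergodic actions. Those that preserve a probability measure are never amenable, while the actions on Poisson boundaries are amenable and preserve no probability measure. Danilenko \cite[Introduction]{Da21}, following Arano, Isono and Marrakchi \cite{AIM}, states the following problem. Given a nonamenable locally compact second countable group $G$, is there an ergodic, or even weakly mixing, free nonsingular action of $G$ that is nonamenable and has no equivalent invariant probability measure, and what can its Krieger type be? For groups without property (T), examples of type $III_1$ were found in \cite{AIM}, and examples of type $II_\infty$ and of every type $III_\lambda$ in \cite{Da21}. These are Gaussian and Poisson actions. They are built from almost invariant vectors, and so are not available for Kazhdan groups. In this paper we solve the problem for all groups: every nonamenable $G$ has free, weakly mixing, nonamenable actions of type $II_\infty$ and of type $III_\lambda$ for each $\lambda\in[0,1]$ (Theorem~\ref{T:types}).

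The examples of \cite{Da21} have a much stronger property than weak mixing, namely {\bf infinite ergodic index}: all their cartesian powers are ergodic. An action has {\bf ergodic index $k$} if its $k$-th power is ergodic and its $(k+1)$-st is not. Infinite measure-preserving transformations of every index were first constructed by Kakutani and Parry \cite{KaPa}. Adams and Silva \cite{AdSi} gave rank-one examples, and Danilenko \cite{Da16} treated abelian groups with an element of infinite order. For Kazhdan groups there are homogeneous examples. For instance, $SL_d(\Z)$ acts on $\R^d$ with index $d-1$, by Moore's ergodicity theorem and the invariance of the determinant. We know of no earlier infinite measure-preserving action of $SL_3(\Z)$ with ergodic cube. We show that $SL_3(\Z)$ has free nonamenable actions of every index $k\in\N\cup\{\infty\}$ and of each of the above types. The same holds for every finitely generated linear group that is not virtually solvable and every countable acylindrically hyperbolic group (Theorem~\ref{T:index} and Corollary~\ref{C:groups}).

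All our actions come from trees whose edges are labeled by elements of $G$. For Theorem~\ref{T:types} the labels are independent. Vaes and Wahl \cite{VaWa} used a transient random walk in this way to produce amenable actions; we index the walk by a tree, as in \cite{BePe}. For Theorem~\ref{T:index} we plant coincidences among otherwise generic labels, with probabilities whose $k$-th powers have a divergent sum and whose $(k+1)$-st powers have a convergent one. Controlling products by planted coincidences is a technique from the rank-one constructions of \cite{CFK,Da16}. To keep different paths apart we use the ping-pong method, with finite sets of contracting elements in the manner of \cite{AMS}. Adding free generators with prescribed relations to cosets is also the idea behind the highly transitive actions of \cite{HuOs}.

Measure spaces are standard and $\sigma$-finite, and we disregard null sets. We write $T^{(k)}$ for the diagonal action of $G$ on the $k$-th power of the space of an action $T$. We say that $T$ is {\bf weakly mixing} if its product with each ergodic probability-preserving action is ergodic. Amenability of actions is meant in the sense of Zimmer. The {\bf associated flow} of $T$ is the action of $\R$ on the invariant functions of the Maharam extension of $T$. It determines whether an ergodic action is of type $II$ or of type $III_\lambda$, and the value of $\lambda$; see \cite[Section 1]{Da21}.

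The {\bf Cayley tree} of a free group $\Phi$ has a $t$-edge from $v$ to $tv$ for each $v\in\Phi$ and each free generator $t$. Its {\bf root} is the identity. If $x$ assigns labels to the edges, $\sigma_wx$ gives to the $t$-edge at $v$ the label that $x$ gives to the $t$-edge at $vw$. When the labels are independent, with a nontrivial law depending only on $t$, the action $\sigma$ is a Bernoulli shift, and so is free.

\section{Preliminaries}

We begin with two standard lemmas. The first describes the Mackey action of a transient cocycle.

\begin{lemma}\label{L:mackey}
Let a countable group $\Phi$ act freely and nonsingularly on $Y$, and let $c\colon\Phi\times Y\to G$ be a cocycle into a locally compact second countable group. Suppose that for almost every $y$, the set $\{w: c(w,y)\in K\}$ is finite for all compact $K$. Let $G\times\Phi$ act on $G\times Y$ by
\[(g,w)(h,y)=(gh\,c(w,y)^{-1},wy).\]
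Then $\Phi$ has a fundamental domain, and $G$ acts freely and nonsingularly on $X=(G\times Y)/\Phi$. Moreover:
\begin{enumerate}
\item for a probability-preserving $G$-space $V$, the $G$-invariant functions on $X\times V$ correspond to the functions on $Y\times V$ invariant under the maps $(y,v)\mapsto(wy,c(w,y)v)$;
\item if the action on $X$ is amenable, so is the action of $\Phi$ on $Y$;
\item the Maharam extension of $X$ is the quotient by $\Phi$ of the Maharam extension of $G\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Phi$-orbit meets each set $K\times Y$ in finitely many points, which gives a Borel transversal. If $g$ fixes the orbit of $(h,y)$, then $wy=y$ and $gh=hc(w,y)^{-1}$ for some $w$, so $w=e$ and $g=e$. For (1), the $G$-invariant functions on $G\times Y\times V$ have the form $f(y,h^{-1}v)$, and the stated condition expresses their invariance under $\Phi$. For (2), the space $G\times Y$ is an equivalence between the measured groupoids of the two actions, and equivalence preserves amenability \cite[Section 3.2]{AnRe}. Part (3) follows from the chain rule, after identifying $X$ with a fundamental domain.
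\end{proof}

The second is a form of Kakutani's random ergodic theorem.

\begin{lemma}\label{L:random}
Let a locally compact second countable group $H$ preserve a probability measure on $V$. Let $\sigma$ be the shift on a Bernoulli space $\Omega^\Z$, and let $\xi\colon\Omega\to H$ have a law of full support. Then every bounded function invariant under $S(x,v)=(\sigma x,\xi(x_0)v)$ is an $H$-invariant function of $v$.
\end{lemma}

\begin{proof}
Approximate such an $f$ in $L^2$ by a function $f_0$ of $v$ and $x_{-n},\dots,x_n$. Then $f_0\circ S^n$ and $f_0\circ S^{-n-1}$ approximate $f$ equally well. The first depends only on $v$ and $(x_j)_{j\ge0}$, and the second only on $v$ and $(x_j)_{j<0}$. By independence, $f$ is a function of $v$. It is fixed by almost every $\xi(x_0)$, hence by $H$, by continuity.
\end{proof}

We next isolate what we need from linear algebra and from hyperbolic geometry. Let $G$ be countable. Given $N\colon G\to[1,\infty)$, we define the {\bf angle}
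\[\an{g_1,\dots,g_m}=\frac{N(g_1\cdots g_m)}{N(g_1)\cdots N(g_m)}.\]
A small angle indicates much cancellation in the product.

\begin{definition}
A {\bf gauge} on $G$ is a pair of functions $N\colon G\to[1,\infty)$ and $\rho\colon G\to(0,1]$ with the following properties.
\begin{enumerate}
\item[(G1)] $N(e)=\rho(e)=1$, and $N$ and $\rho N^2$ are submultiplicative.
\item[(G2)] There is $\kappa\in(0,1)$ such that $\rho(g)\le\kappa\an{u,g}\an{g,v}$ implies $\an{u,g,v}\ge\kappa\an{u,g}\an{g,v}$.
\item[(G3)] There is $\ve_0>0$ such that for each $r>0$ some finite set $S\subset G$ satisfies
\[\rho(s)\le r,\quad \an{s,s'}\ge\ve_0,\quad \max_{s\in S}\an{s,b}\ge\ve_0,\quad \max_{s\in S}\an{b,s}\ge\ve_0\]
for all $s,s'\in S$ and $b\in G$, and $S^{-1}$ satisfies the same inequalities.
\end{enumerate}
\end{definition}

Angles are at most $1$, and $\an{\dots,g,h,\dots}=\an{\dots,gh,\dots}\an{g,h}$. Thus an angle does not decrease when we multiply adjacent entries or delete an outer one. The conclusion of (G2) is equivalent to $\an{ug,v}\ge\kappa\an{g,v}$, and also to $\an{u,gv}\ge\kappa\an{u,g}$.

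Put $D(f)=N(f)N(f^{-1})$. By (G1), both $\an{f,g}$ and $\an{g,f}$ are at least $1/D(f)$. It follows that
\begin{equation}\label{E:move}
\frac1{D(f)}\le\frac{\an{gf,h}}{\an{g,fh}}\le D(f),\qquad
\an{fg,hf'}\ge\frac{\an{g,h}}{D(f)D(f')}.
\end{equation}
Also by (G1),
\begin{equation}\label{E:rho}
\rho(g_1\cdots g_m)\le\frac{\rho(g_1)\cdots\rho(g_m)}{\an{g_1,\dots,g_m}^2},
\end{equation}
and in particular
\begin{equation}\label{E:rho2}
\rho(fgf')\le D(f)^2D(f')^2\rho(g),\qquad \rho(g)\ge\an{g,g^{-1}}^2.
\end{equation}

Recall that a matrix over a local field is {\bf proximal} if it has a unique eigenvalue of largest absolute value and this eigenvalue is simple. A representation is {\bf strongly irreducible} if it is irreducible on every subgroup of finite index.

\begin{prop}\label{P:gauge}
A countable group $G$ has a gauge in each of the following cases.
\begin{enumerate}
\item There are a local field $\K$, a strongly irreducible representation $G\to PGL_d(\K)$ with $d\ge2$, and $\gamma\in G$ such that $\gamma$ and $\gamma^{-1}$ act proximally.
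\item $G$ acts isometrically on a Gromov hyperbolic space, and contains two loxodromic elements with no common fixed point at infinity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Give $\K^d$ the Euclidean norm if $\K$ is archimedean, and the maximum norm otherwise. Set
\[N(g)=\|g\|\,|\det g|^{-1/d},\qquad \rho(g)=\|\wedge^2g\|/\|g\|^2.\]
These do not depend on the matrix representing $g$, and (G1) is clear.

For (G2), choose matrices $u,g,v$ of norm $1$. By the Cartan decomposition there is an operator $\pi$ of rank one and norm $1$ with $\|g-\pi\|=\rho(g)$. Since $\pi$ has rank one, $\|u\pi v\|=\|u\pi\|\,\|\pi v\|$. If $\rho(g)\le\frac14\|ug\|\,\|gv\|$, we get
\[\|ugv\|\ge(\|ug\|-\rho(g))(\|gv\|-\rho(g))-\rho(g)\ge\tfrac14\|ug\|\,\|gv\|.\]

For (G3), suitable multiples of $\gamma^{\pm M}$ converge, as $M\to\infty$, to operators $u_\pm\otimes f_\pm$ of rank one. Choose a finite $E\subset G$ such that, for each sign, the vectors $a^{\pm1}u_\pm$ span $\K^d$ and the functionals $f_\pm\circ a^{\pm1}$ span its dual, as $a$ ranges over $E$. Next choose $h\in G$ with
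\[f_\pm\big((a'ha)^{\pm1}u_\pm\big)\ne0\qquad\text{for all }a,a'\in E.\]
This is possible by strong irreducibility, as each condition defines a nonempty Zariski open subset of the Zariski identity component of the image of $G$. Let $S=hE\gamma^ME$. As $M\to\infty$, the elements of $S$ converge projectively to finitely many operators of rank one. The product of any two of these is nonzero, their images span $\K^d$, and their kernels have trivial intersection. The same is true for $S^{-1}$. Compactness of the unit sphere of matrices now gives (G3), with one $\ve_0$ for all large $M$.

(2) Fix a point $o$, write $|g|=d(o,go)$, and set $N(g)=e^{|g|/2}$ and $\rho=N^{-2}$. Then (G1) holds, and $-\log\an{g,h}$ is the Gromov product of $g^{-1}o$ and $ho$ at $o$. Let $\delta$ be the constant in the four-point condition, and let $\kappa=e^{-\delta-1}$. For the points $u^{-1}o,o,go,gvo$ this condition reads
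\[|ug|+|gv|\le\max\{|ugv|+|g|,\ |u|+|v|\}+2\delta.\]
The hypothesis of (G2) says that $|ug|+|gv|\ge|u|+|v|+2\delta+2$. So the maximum is the first term, and (G2) follows.

For (G3), let $S=\{x^M,y^M\}$, where $x,y$ are the loxodromic elements. The Gromov products of distinct points among $x^{\pm M}o,y^{\pm M}o$ are bounded independently of $M$. By hyperbolicity, no point can have a large Gromov product with two of them.
\end{proof}

\section{Combinatorics}\label{S:comb}

In this section $G$ is a countable group with a gauge. Our aim is to label a random subgraph of a tree so that no nontrivial path has label $e$, and so that $k+1$ independent copies are unlikely to share a nontrivial label. We start by showing that cancellation in a long product is governed by neighboring factors.

\begin{lemma}\label{L:chain}
Let $g_1,\dots,g_m,c_0,\dots,c_m\in G$, and put $g_0=g_{m+1}=e$. Suppose that $b_i=\an{g_i,c_i,g_{i+1}}\ge\ve$ for $0\le i\le m$, and that $\rho(g_i)\le\kappa^3\ve^2$ for $1\le i\le m$. Let $P_i$ and $Q_i$ be the parts of the product $c_0g_1c_1\cdots g_mc_m$ to the left and to the right of $c_i$. Then
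\[\an{P_i,c_i,Q_i}\ge\kappa^2b_i,\qquad \an{c_0,g_1,c_1,\dots,g_m,c_m}\ge(\kappa\ve)^{m+1}.\]
\end{lemma}

\begin{proof}
We claim that $\an{P_i,c_i,g_{i+1}}\ge\kappa b_i$. This is clear for $i=0$. For $i\ge1$, put $u=P_{i-1}c_{i-1}$ and $v=c_ig_{i+1}$. By induction $\an{u,g_i}\ge\kappa\ve$, and also $\an{g_i,v}\ge\ve$. So (G2) gives $\an{P_i,v}\ge\kappa\an{g_i,v}$, and multiplying by $\an{c_i,g_{i+1}}$ proves the claim. The product of the claimed inequalities telescopes to the second assertion.

By symmetry, $\an{g_i,c_i,Q_i}\ge\kappa b_i$. For $i<m$ we may therefore apply (G2) to $P_ic_i$, $g_{i+1}$ and $c_{i+1}Q_{i+1}$, obtaining $\an{P_ic_i,Q_i}\ge\kappa\an{P_ic_i,g_{i+1}}$. Multiplying by $\an{P_i,c_i}$ gives the first assertion. For $i=m$ it follows directly from the claim.
\end{proof}

\begin{lemma}\label{L:regular}
There are $C,\alpha>0$ and finitely supported probability measures $\Prob_l$ on $G$, $l\in\N$, with the following properties. The largest value of $\rho(\gamma^{\pm1})$ on the support of $\Prob_l$ tends to $0$. For all $l$, all $b\in G$, all $\ve>0$ and either sign,
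\[\Prob_l\{\gamma:\an{\gamma^{\pm1},b}<\ve\}\le C\ve^\alpha,\qquad
\Prob_l\{\gamma:\an{b,\gamma^{\pm1}}<\ve\}\le C\ve^\alpha.\]
\end{lemma}

\begin{proof}
Take $S$ as in (G3) with $r=\kappa^3\ve_0^2$. Let $\Prob_l$ be the law of $\gamma=s_1\cdots s_l$, where the $s_i$ are independent and uniform in $S$. By Lemma~\ref{L:chain} and \eqref{E:rho}, we have $\rho(\gamma^{\pm1})\le(\kappa\ve_0)^{-2}\kappa^l$.

Choose $\Lambda\ge2$ with $D\le\Lambda$ on $S$, and $\alpha>0$ with $1-1/|S|\le\Lambda^{-\alpha}$. Let $j$ be the least integer in $[0,l)$ such that $\an{s_{l-j},\,s_{l-j+1}\cdots s_lb}\ge\ve_0$, and let $j=l$ if there is none. Revealing $s_l,s_{l-1},\dots$ in turn and using (G3), we see that $j\ge i$ has probability at most $\Lambda^{-\alpha i}$. If $j<l$, Lemma~\ref{L:chain} gives
\[\an{s_1\cdots s_{l-j},\,s_{l-j+1}\cdots s_lb}\ge\kappa^2\ve_0,\]
so $\an{\gamma,b}\ge\kappa^2\ve_0\Lambda^{-j}$ by \eqref{E:move}. If $j=l$, the same bound follows from $D(\gamma)\le\Lambda^l$. This proves the estimate for $\an{\gamma,b}$. The other three follow by reversing the order of products or replacing $S$ with $S^{-1}$.
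\end{proof}

We fix $C$, $\alpha$ and $\Prob_l$ from now on. Consider a finite alphabet with formal inverses, whose letters $\ell$ have {\bf labels} $\theta\ell\in G$ satisfying $\theta(\ell^{-1})=(\theta\ell)^{-1}$. The label $\theta\omega$ of a word $\omega$ is the product of the labels of its letters, and $|\omega|$ is its length.

\begin{definition}
A set $\cL$ of words, closed under inversion and passage to subwords, is {\bf thin} if
\[\sum_{\omega\in\cL}\rho(\theta\omega)^\alpha<\infty\qquad\text{and}\qquad
\inf\{\an{\theta\omega,\theta\omega'}:\omega\omega'\in\cL\}>0.\]
\end{definition}

\begin{lemma}\label{L:transverse}
Let $\cL$ be thin and $F\subset G$ finite. There is $\ve\in(0,1)$ such that, for every $l$, with $\Prob_l$-probability at least $3/4$,
\[\an{\gamma^{\pm1},c}\ge\ve\quad\text{and}\quad\an{c,\gamma^{\pm1}}\ge\ve\qquad\text{for all }c\in F\theta(\cL)F.\]
\end{lemma}

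\begin{proof}
Let $\beta$ be the infimum in the definition of thinness. For $f\in F$ and $\omega\in\cL$, the event
\[\an{\gamma f,\theta\omega}<\rho(\theta\omega)/(\kappa\beta)\]
has probability at most $C\big(D(f)\rho(\theta\omega)/(\kappa\beta)\big)^\alpha$, by \eqref{E:move} and Lemma~\ref{L:regular}. Choose $m$, independently of $l$, so that these bounds sum to less than $1/16$ over all $f$ and all $\omega$ of length $m$. If none of these events occurs, and $\omega\omega'\in\cL$ with $|\omega|=m$, then (G2) gives
\[\an{\gamma f,\theta(\omega\omega')}\ge\kappa\an{\gamma f,\theta\omega}\ge\rho(\theta\omega)/\beta.\]
There are only finitely many such $\omega$. For a word $\omega''$ shorter than $m$ we use $\an{\gamma f,\theta\omega''}\ge1/D(\theta\omega'')$. By \eqref{E:move}, we obtain a positive lower bound for $\an{\gamma,c}$ that depends neither on $c$ nor on $l$. The other three inequalities are treated in the same way.
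\end{proof}

We now describe the random graph. Its parameters at {\bf stage} $n\ge1$ are a finite symmetric set $F_n\subset G$ containing $e$, an integer $R_n$, a number $q_n>0$, a finite set $I_n$ of new symbols, and elements $\gamma_t\in G$ for $t\in I_n$. Let $\Phi_n$ be the free group on $I_1\cup\dots\cup I_n$, let $\Phi=\bigcup_n\Phi_n$, and let $B_n$ be the ball of radius $R_n$ in $\Phi_{n-1}$. We shall always have
\begin{equation}\label{E:q}
8|B_n||F_n|q_n\le1.
\end{equation}

For $t\in I_n$, give each $t$-edge of the Cayley tree of $\Phi$ a {\bf mark} in $F_n\cup\{*\}$, with each element of $F_n$ having probability $q_n$. Give it also a fair {\bf bit} in $\{0,1\}$. All marks and bits are independent, and $(A,\mu_A)$ denotes the resulting probability space. Two distinct $t$-edges {\bf clash} if they have endpoints $v,v'$ with $v'\in B_nv$. An edge is {\bf open} if its mark is not $*$ and all edges clashing with it have mark $*$.

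Let $E(t,g,b)$ be the event that the edge from the root to $t$ is open, with mark $g$ and bit $b$. It depends only on the $t$-edges. An edge clashes with at most $4|B_n|$ others, so by \eqref{E:q},
\begin{equation}\label{E:p}
\mu_A(E(t,g,b))\ge q_n/4\qquad(t\in I_n,\ g\in F_n,\ b\in\{0,1\}).
\end{equation}

The letters of stage $n$ are the symbols $(t,g)^{\pm1}$ with $t\in I_n$ and $g\in F_n$, and their labels are given by
\[\theta(t,g)=\gamma_tg.\]
These are the planted coincidences: the single element $\gamma_t$ is followed by every $g\in F_n$. A word is {\bf admissible} if it has no subword $\ell\omega\ell'$ in which $\ell,\ell'$ involve the same $t\in I_\nu$ and $\omega$ consists of at most $R_\nu$ letters of stages below $\nu$ (possibly none). Let $\cL_n$ be the set of admissible words in letters of stages at most $n$.

A path of open edges spells a word, written from right to left. Crossing a $t$-edge with mark $g$ contributes $(t,g)$ or $(t,g)^{-1}$, according to the direction. Open edges do not clash, so a path without backtracking spells an admissible word. For $x\in A$, let $\cP_n(x)\subset\cL_n$ be the set of words spelled by such paths that start at the root and use edges of stages at most $n$. Its law depends only on the parameters of those stages.

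\begin{definition}
A tuple $(x_0,\dots,x_k)\in A^{k+1}$ is {\bf $(n,\delta)$-separated} if
\begin{enumerate}
\item[(S1)] $e$ is the only element common to the sets $\theta(\cP_n(x_i))$, and
\item[(S2)] whenever $\omega^i\in\cP_n(x_i)$ for $0\le i\le k$, there are $i\ne j$ such that $\an{\theta\omega^i,(\theta\omega^j)^{-1}}\ge\delta$.
\end{enumerate}
\end{definition}

\begin{prop}\label{P:construction}
Let $k\in\N\cup\{\infty\}$. One can choose the parameters, with $F_n$ increasing to $G$, together with elements $h_n\in G$ and numbers $\delta_n>0$, so that for every $n$:
\begin{enumerate}
\item[(a)] $\cL_n$ is thin;
\item[(b)] a word of $\cL_n$ containing a letter of stage $n$ has its label outside $F_n$;
\item[(c)] $h_i^{-1}h_n\in F_n\setminus\theta(\cL_{n-1})$ for $i<n$;
\item[(d)] $|I_n|\ge q_n^{-\min(k,n)}$;
\item[(e)] if $k<\infty$, all $(n-1,\delta_{n-1})$-separated tuples outside a set of measure at most $2^{-n-1}$ are $(n,\delta_n)$-separated.
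\end{enumerate}
Here $\cL_0$ consists of the empty word and $\delta_0=1$, so that every tuple is $(0,\delta_0)$-separated.
\end{prop}

\begin{proof}
Suppose that the earlier stages are defined, and write $\cL=\cL_{n-1}$ and $\delta=\delta_{n-1}$.

\smallskip
\emph{Choice of the parameters.} For finite symmetric $F$, the set $F\theta(\cL)F$ is not all of $G$. Indeed, if $\gamma$ satisfies the conclusion of Lemma~\ref{L:transverse} and lies in this set, then $\an{\gamma,\gamma^{-1}}\ge\ve$. So $\rho(\gamma)\ge\ve^2$ by \eqref{E:rho2}, which fails for large $l$. We may thus choose $h_n\notin\bigcup_{i<n}h_i\theta(\cL)$. Let $F=F_n$ be a finite symmetric set containing $e$, the earlier sets $F_i$, the elements $h_i^{-1}h_n$, and the $n$-th element of a fixed enumeration of $G$. This gives (c).

Let $\ve_1$ be given by Lemma~\ref{L:transverse} for $F$. Put $D_1=\max_FD$ and $\beta=\kappa^2\ve_1/D_1$. By thinness there is $R'$ such that
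\begin{equation}\label{E:long}
\rho(\theta\omega)\le\kappa^2\beta\delta\qquad(\omega\in\cL,\ |\omega|>R').
\end{equation}
Let $F'$ be a finite symmetric set containing all $f\theta\omega$ with $f\in F$, $\omega\in\cL$ and $|\omega|\le R'$. Put $D_2=\max_{F'}D$, and let $\ve_2$ be given by Lemma~\ref{L:transverse} for $F'$. Using \eqref{E:rho2}, choose $R=R_n\ge R'$ such that $\rho(c)\le\kappa\ve_2^2$ whenever $c\in F'\theta(\omega)F'$ with $\omega\in\cL$ and $|\omega|>R$.

Now choose $q_n$ satisfying \eqref{E:q} and, if $k<\infty$, also
\begin{equation}\label{E:small}
2(2|B_n||F_n|)^{k+1}q_n\le2^{-n-1}.
\end{equation}
Let $I_n$ have $\lceil q_n^{-\min(k,n)}\rceil$ elements. This gives (d).

Draw the $\gamma_t$, $t\in I_n$, independently from $\Prob_l$ conditioned on the two events of Lemma~\ref{L:transverse}. These hold together with probability at least $1/2$, so the bounds of Lemma~\ref{L:regular} remain true with $2C$ in place of $C$. By a union bound there is $\ve_3>0$, independent of $l$, such that with positive probability $\an{\gamma_s^{\pm1},c\gamma_t^{\pm1}}\ge\ve_3$ for all $s\ne t$, all signs, and the finitely many $c\in F'\theta(\omega)F'$ with $|\omega|\le R$. Fix such an outcome, and put $\ve=\min\{\ve_2\ve_3,\kappa\ve_2^2\}$. For $\omega\in\cL$, $c\in F'\theta(\omega)F'$ and all signs, we then have
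\begin{equation}\label{E:junction}
\begin{gathered}
\an{\gamma_t^{\pm1},c}\ge\ve,\qquad\an{c,\gamma_t^{\pm1}}\ge\ve,\\
\an{\gamma_s^{\pm1},c,\gamma_t^{\pm1}}\ge\ve\quad\text{if $s\ne t$ or $|\omega|>R$}.
\end{gathered}
\end{equation}
For $|\omega|>R$ the last inequality comes from (G2). The first two hold with $\ve_1$ in place of $\ve$ when $c\in F\theta(\cL)F$. Set
\[\delta_n=\min\{\kappa^2\delta,\ \kappa^2\ve/D_2\}.\]
None of these constants depends on $l$. We may therefore make $r=\max_t\rho(\gamma_t^{\pm1})$ as small as we wish. In particular we take $r\le\kappa^3\ve^2$.

\smallskip
\emph{Proof of (a) and (b).} Write a word of $\cL_n$ with $m\ge1$ letters of stage $n$ as $\omega=\omega_0\ell_1\omega_1\cdots\ell_m\omega_m$, where $\omega_i\in\cL$. Then
\begin{equation}\label{E:form}
\theta\omega=c_0g_1c_1\cdots g_mc_m,\qquad g_i=\gamma_{t_i}^{\pm1},\quad c_i\in F\theta(\omega_i)F.
\end{equation}
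If $t_i=t_{i+1}$, admissibility gives $|\omega_i|>R$. So Lemma~\ref{L:chain} applies, by \eqref{E:junction}. Together with \eqref{E:rho} and \eqref{E:rho2} it yields
\[\rho(\theta\omega)\le(Kr)^m\prod_{i=0}^m\rho(\theta\omega_i),\qquad K=\big(D_1^2/(\kappa\ve)\big)^4.\]
Let $\Sigma=\sum_{\omega\in\cL}\rho(\theta\omega)^\alpha$. The corresponding sum over $\cL_n$ is at most
\[\sum_{m\ge0}\Sigma^{m+1}(2|I_n||F|)^m(Kr)^{\alpha m},\]
which is finite for small $r$. We also require $Kr<\min\{\delta_n^2,\min_F\rho\}$. Then (b) holds, and
\begin{equation}\label{E:new}
\rho(\theta\omega)<\delta_n^2\quad\text{for every $\omega\in\cL_n$ with a letter of stage $n$}.
\end{equation}

Suppose next that $\omega$ is cut into two words. The cut divides some $\omega_i$ into two possibly empty pieces, and so gives a factorization $c_i=c'c''$. By \eqref{E:move} and the thinness of $\cL$, the angle $\an{c',c''}$ has a positive lower bound independent of $\omega$. The angle between the labels of the two words is
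\[\an{P_ic',c''Q_i}\ge\an{P_i,c',c'',Q_i}=\an{P_i,c_i,Q_i}\an{c',c''}\ge\kappa^2\ve\an{c',c''}.\]
This completes the proof of (a).

\smallskip
\emph{Proof of (e).} Discard the tuples for which there is $t\in I_n$ such that every $x_i$ has an open $t$-edge with an endpoint in $B_n$. Their measure is at most $|I_n|(2|B_n||F_n|q_n)^{k+1}$, and this is at most $2^{-n-1}$ by \eqref{E:small}. Let $(x_0,\dots,x_k)$ be a remaining $(n-1,\delta)$-separated tuple, and let $\omega^i\in\cP_n(x_i)$. Denote by $\eta^i\in\cP_{n-1}(x_i)$ the word spelled before the path first crosses an edge of stage $n$, with $\eta^i=\omega^i$ if it never does.

Suppose first that $|\eta^i|>R'$ for all $i$. Choose $i\ne j$ such that $y=\theta\eta^i$ and $y'=(\theta\eta^j)^{-1}$ satisfy $\an{y,y'}\ge\delta$. Write $\theta\omega^i=uy$ and $(\theta\omega^j)^{-1}=y'v$. Either $u=e$, or $u=P_mf$ with $f\in F$ and $c_m=fy$, in the notation of \eqref{E:form}. In the latter case $\an{P_m,c_m}\ge\kappa^2\ve_1$ by Lemma~\ref{L:chain}. So in both cases $\an{u,y}\ge\beta$, by \eqref{E:move}. Similarly $\an{y',v}\ge\beta$. By \eqref{E:long} we may apply (G2) twice, to get first $\an{uy,y'}\ge\kappa\delta$ and then $\an{uy,y'v}\ge\kappa^2\delta\ge\delta_n$.

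Suppose now that $|\eta^i|\le R'$ for some $i$. If $\omega^i=\eta^i$, its label lies in $F'$, so its angle with any element is at least $1/D_2\ge\delta_n$. Otherwise $\theta\omega^i=Pc$, where $c\in F'$ and the product $P$ ends with some $\gamma_t^{\pm1}$. Then $x_i$ has an open $t$-edge with an endpoint in $B_n$. Choose $j$, necessarily different from $i$, such that $x_j$ has no such edge. We can write $(\theta\omega^j)^{-1}=c'Q$ with $c'\in(\theta\eta^j)^{-1}F$. Here either $Q$ is the empty product, or $Q$ begins with $\gamma_s^{\pm1}$, where $s\ne t$ or $|\eta^j|>R$. By \eqref{E:junction}, Lemma~\ref{L:chain} applies to the product $P(cc')Q$. Hence
\[\an{Pc,c'Q}\ge\an{P,cc',Q}\an{c,c'}\ge\kappa^2\ve/D_2\ge\delta_n.\]
This proves (S2).

Finally, suppose that all the $\omega^i$ have the same label $g$. By (S2) and \eqref{E:rho2}, we have $\rho(g)\ge\delta_n^2$. By \eqref{E:new}, no $\omega^i$ contains a letter of stage $n$. So $g=e$, by (S1) at stage $n-1$.
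\end{proof}

\section{Each nonamenable group has weakly mixing nonamenable actions of every infinite type}

The theorem of this section does not use gauges. We need the following form of Kesten's criterion \cite{DeGu}. If $H$ is a nonamenable locally compact group and $\nu$ is a symmetric probability measure equivalent to Haar measure, then convolution by $\nu$ has norm less than $1$ on $L^2(H)$.

\begin{theorem}\label{T:types}
Let $G$ be a nonamenable locally compact second countable group, and let $\tau$ be an ergodic nonsingular transformation of $(Z,\zeta)$. Then $G$ has a free, weakly mixing, nonamenable nonsingular action with the same associated flow as $\tau$. When $Z$ is a point, the action is of type $II_\infty$. In particular, such actions exist of type $II_\infty$ and of type $III_\lambda$ for every $\lambda\in[0,1]$.
\end{theorem}

\begin{proof}
Let $|\cdot|$ be left Haar measure, and define the modular function by $|Eg|=\Delta(g)|E|$. The closed normal subgroup $G_0=\ker\Delta$ is nonamenable, because $G/G_0$ is abelian. The left regular representation $\pi$ of $G$ restricts to a multiple of that of $G_0$. By Kesten's criterion, and after taking convolution powers, we obtain symmetric probability measures $\nu_0$ and $\nu$, with supports $G_0$ and $G$, such that $\|\pi(\nu_0)\|$ and $\|\pi(\nu)\|$ are at most $1/6$.

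Let $\Phi$ be the free group on $r,s,t$. Label the edges of its Cayley tree independently, using $\nu_0$ for the $r$-edges and $s$-edges and $\nu$ for the $t$-edges. Let $(A,\mu_A)$ be the space of labelings, and let $\xi_a(x)$ be the label of the edge from the root to the generator $a$.

Let $\tau_0$, acting on $(Z_0,\zeta_0)$, be the Maharam extension of a transformation of type $III_1$. It is ergodic and measure-preserving, and it commutes with an action $(\psi_u)_{u>0}$ of the multiplicative reals satisfying $\zeta_0(\psi_uE)=u\,\zeta_0(E)$. Let $\Phi$ act on $Y=A\times Z_0\times Z$ by
\begin{align*}
s(x,y,z)&=(\sigma_sx,\ y,\ z),\\
r(x,y,z)&=(\sigma_rx,\ \tau_0y,\ z),\\
t(x,y,z)&=(\sigma_tx,\ \psi_{\Delta(\xi_t(x))}y,\ \tau z).
\end{align*}
This action is free. Let $c$ be the cocycle with $c(a,(x,y,z))=\xi_a(x)$ for each generator $a$.

If $w$ has length $n$, then $c(w,\cdot)$ is a product of $n$ independent elements, each with law $\nu_0$ or $\nu$. Let $\nu_w$ be its law. For compact $K$ and a compact neighborhood $U$ of $e$,
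\[\nu_w(K)\,|U|\le\int_{KU}\pi(\nu_w)1_U\le6^{-n}|U|^{1/2}|KU|^{1/2}.\]
There are $6\cdot5^{n-1}$ elements of length $n\ge1$, so $\sum_w\nu_w(K)<\infty$. By the Borel--Cantelli lemma, Lemma~\ref{L:mackey} applies. It gives a free action $T$ of $G$ on $X=(G\times Y)/\Phi$.

The free subgroup generated by $s$ and $rsr^{-1}$ acts trivially on the coordinates $y$ and $z$. It therefore preserves a probability measure in the measure class of $Y$, and so acts nonamenably. Amenability of an action passes to subgroups, so $\Phi$ acts nonamenably on $Y$. By Lemma~\ref{L:mackey}(2), $T$ is nonamenable.

Let $V$ be an ergodic probability-preserving $G$-space, and let $f(x,y,z,v)$ be a bounded $\Phi$-invariant function on $Y\times V$. For fixed $(y,z)$, apply Lemma~\ref{L:random} to the generator $s$. It shows that $f$ does not depend on $x$ and is $G_0$-invariant in $v$. Invariance under $r$ then says that $f$ is $\tau_0$-invariant in $y$, so $f=f(z,v)$. Invariance under $t$ gives
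\[f(\tau z,gv)=f(z,v)\]
for $\nu$-almost every $g$, and hence for every $g$, by weak-$*$ continuity. Taking $g=e$ shows that $f$ is $\tau$-invariant. It is then $G$-invariant in $v$, so it is a $\tau$-invariant function of $z$ alone. As $\tau$ is ergodic, $T$ is weakly mixing, by Lemma~\ref{L:mackey}(1).

The map $\psi_{\Delta(\xi_t(x))}$ compensates for the change in Haar measure under right translation by $\xi_t(x)^{-1}$. Thus $G\times\Phi$ preserves the product measure on $G\times A\times Z_0$, and its Radon--Nikodym derivatives on $G\times Y$ come from $\tau$ alone. By Lemma~\ref{L:mackey}(3), the Maharam extension of $T$ is obtained by the same construction from the Maharam extension $\widetilde\tau$ of $\tau$. Ergodicity of $\tau$ was used only in the last sentence of the previous paragraph. So that paragraph, with $V$ a point, identifies the invariant functions of the two Maharam extensions. The associated flows therefore agree.

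Finally, let $Z$ be a point. The product measure, restricted to a fundamental domain, gives a $\sigma$-finite $T$-invariant measure on $X$. The maps $\psi_u$ commute with $G\times\Phi$, so they descend to $X$, where they multiply this measure by $u$. Hence the measure is infinite, and $T$ is of type $II_\infty$.
\end{proof}

\section{$T^{(k)}$ ergodic but $T^{(k+1)}$ not conservative}

We now turn the labeled graph of Section~\ref{S:comb} into an action. Let $G$ be a countable group with a gauge, fix $k\in\N\cup\{\infty\}$, and take the parameters from Proposition~\ref{P:construction}. Let $\tau$ be a nonsingular transformation of a probability space $(Z,\zeta)$. On $G\times A\times Z$ consider the equivalence relation generated by
\begin{equation}\label{E:glue}
(h\gamma_tg,\ x,\ z)\sim(h,\ \sigma_tx,\ \tau^bz)\qquad\text{for }x\in E(t,g,b).
\end{equation}
The points equivalent to $(h,x,z)$ correspond to the open paths from the root in $x$ that do not backtrack. A path spelling $\omega$ leads to a point whose first coordinate is $h(\theta\omega)^{-1}$. By Proposition~\ref{P:construction}(b), a nonempty admissible word never has label $e$. So each class meets each sheet $\{h\}\times A\times Z$ at most once.

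The quotient $X_\tau$ is therefore a standard measure space, made of countably many copies of $A\times Z$ glued by nonsingular maps. Left multiplication defines a nonsingular action $T$ of $G$ on $X_\tau$, which preserves the measure if $\tau$ does. We identify $A\times Z$ with the sheet of $e$. Then \eqref{E:glue} becomes
\begin{equation}\label{E:act}
T_{\gamma_tg}(x,z)=(\sigma_tx,\tau^bz)\qquad\text{for }x\in E(t,g,b).
\end{equation}
The action $T$ is free, because $\sigma$ is.

\begin{lemma}\label{L:invariant}
Let $l\le k$ be a positive integer. Then almost every orbit of $T^{(l)}$ meets $(A\times Z)^l$. The restriction of an invariant set to $(A\times Z)^l$ depends only on the coordinates in $Z^l$, and is invariant under $\tau$ in each of them separately.
\end{lemma}

\begin{proof}
Fix $g_1,\dots,g_l\in G$. For $t$ of large stage, the events $\prod_iE(t,g_i,0)$ in $A^l$ are defined, and they are independent as $t$ varies. By \eqref{E:p} and Proposition~\ref{P:construction}(d), each large stage contributes at least $|I_n|(q_n/4)^l\ge4^{-l}$ to the sum of their measures. So almost every $(x_1,\dots,x_l)$ lies in one of them. By \eqref{E:act}, the corresponding $\gamma_t$ moves all the points $T_{g_i}(x_i,z_i)$ into $A\times Z$. This proves the first assertion.

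Write $\mu=\mu_A^l$ and $E_t=E(t,e,0)^l$, and let $\sigma_t$ act diagonally on $A^l$. Let $U\subset A^l$ be the section of an invariant set over a typical point of $Z^l$. By \eqref{E:act}, the sets $U$ and $\sigma_t^{-1}U$ agree on $E_t$. Choose $U_0$ depending on finitely many edges, all in the Cayley tree of some $\Phi_n$, with $\mu(U\bigtriangleup U_0)<\eta$. Choose a finite set $J$ of generators of stages above $n$ with $M=\sum_{t\in J}\mu(E_t)\ge1$. For $t\in J$, the sets $E_t$, $U_0$ and $\sigma_t^{-1}U_0$ depend on disjoint families of edges. Hence
\begin{align*}
M\mu(U_0)(1-\mu(U_0))&=\sum_{t\in J}\mu(E_t\cap U_0\setminus\sigma_t^{-1}U_0)\\
&\le\int_{U\bigtriangleup U_0}\sum_{t\in J}(1_{E_t}+1_{\sigma_tE_t})\,d\mu\\
&\le2\sqrt{\eta(M+M^2)}\le3M\sqrt\eta.
\end{align*}
The last line uses the Cauchy--Schwarz inequality and the independence of each of the families $(E_t)$ and $(\sigma_tE_t)$. Letting $\eta\to0$, we get $\mu(U)\in\{0,1\}$.

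So the invariant set depends only on $Z^l$. Applying \eqref{E:act} on $\prod_iE(t,e,b_i)$ shows that it is invariant under $\tau^{b_1}\times\dots\times\tau^{b_l}$ for every choice of bits.
\end{proof}

\begin{theorem}\label{T:index}
Let $G$ be a countable group with a gauge, let $k\in\N\cup\{\infty\}$, and let $\tau$ be an ergodic nonsingular transformation. Then the action $T$ on $X_\tau$ is free and nonamenable, has ergodic index $k$, and has the same associated flow as $\tau$. If $k<\infty$, then $T^{(k+1)}$ is not conservative. If $Z$ is a point, then $T$ preserves an infinite $\sigma$-finite measure.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:invariant}, $T^{(l)}$ is ergodic for every finite $l\le k$.

Let $k<\infty$. By Proposition~\ref{P:construction}(e), the set $W\subset A^{k+1}$ of tuples that are $(n,\delta_n)$-separated for all $n$ has measure at least $1/2$. Suppose that $T_g^{(k+1)}$ moves a point of $W\times Z^{k+1}$ into $(A\times Z)^{k+1}$. Then each $x_i$ has an open path from the root with label $g$. These $k+1$ paths involve finitely many stages, so $g=e$ by (S1). Thus $W\times Z^{k+1}$ is a wandering set of positive measure. As the measure is nonatomic, $T^{(k+1)}$ is neither conservative nor ergodic.

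The Maharam extension of $X_\tau$ is $X_{\widetilde\tau}$. By Lemma~\ref{L:invariant} with $l=1$, each of its invariant functions comes from an invariant function of $\widetilde\tau$. The converse is clear from \eqref{E:glue}. So the associated flows agree.

The open edges with bit $0$ define an acyclic graph on $A\times Z$. It preserves the probability measure $\mu_A\times\zeta$, and it is contained in the orbit relation of $T$. Its expected degree is infinite, by \eqref{E:p} and Proposition~\ref{P:construction}(d). An acyclic graph generating a hyperfinite probability-preserving relation has expected degree at most $2$ \cite{Le}. So the orbit relation of $T$ is not hyperfinite, and $T$ is nonamenable by \cite{CFW}.

Finally, let $Z$ be a point. By parts (b) and (c) of Proposition~\ref{P:construction}, no admissible word has label $h_i^{-1}h_n$ with $i<n$. The sets $T_{h_n}A$ are therefore pairwise disjoint, and each has measure $1$.
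\end{proof}

\begin{cor}\label{C:groups}
Let $G$ be a finitely generated linear group that is not virtually solvable, or a countable acylindrically hyperbolic group. For every $k\in\N\cup\{\infty\}$, the group $G$ has free nonamenable actions of ergodic index $k$, of type $II_\infty$ and of type $III_\lambda$ for each $\lambda\in[0,1]$.
\end{cor}

\begin{proof}
By a theorem of Breuillard and Gelander \cite[Theorem 4.3]{BrGe}, a finitely generated linear group that is not virtually solvable has a strongly irreducible projective representation over a local field in which some element and its inverse are both proximal. An acylindrically hyperbolic group acts on a hyperbolic space with two independent loxodromic elements \cite{Os}. Now apply Proposition~\ref{P:gauge} and Theorem~\ref{T:index}.
\end{proof}

Corollary~\ref{C:groups} covers $SL_d(\Z)$ for $d\ge2$ and all nonelementary hyperbolic groups, including those with property (T). Unlike Theorem~\ref{T:types}, it does not cover all nonamenable groups. We do not know whether every countable nonamenable group has an infinite measure-preserving action of infinite ergodic index, or even one with ergodic square.

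\end{document}
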